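# The degrees of freedom of the Group Lasso beyond Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The divergence of the group Lasso fit is an unbiased estimator of its degrees of freedom for every design, provided the noise is Gaussian. We determine what remains true for independent errors of unknown law, still for an arbitrary fixed design. For errors with a regular density and blocks of bounded size, the relative bias is at most of order $\sqrt{h\log(np)}$, where $h$ is the typical leverage of the fit. This rate is attained. For lattice errors the formula can be wrong by any factor, even when the leverages vanish. A small random perturbation of the data restores a reliable risk estimate. As a consequence, the regularization parameter can be tuned under arbitrary independent, heteroscedastic, sub-Gaussian noise. The selected fit has a loss within a factor $1+\eta$ of the best low-leverage candidate, up to a polylogarithmic remainder. No sparsity of the signal and no restricted eigenvalue condition are assumed.

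**Keywords:** Group Lasso · Degrees of freedom · Non-Gaussian noise · Stein kernel · Oracle inequality

## 1 Introduction

### 1.1 Group Lasso

We observe
$$y=\mu_0+\varepsilon\in\mathbb R^n,$$
where the errors $\varepsilon_i$ are independent and centered, with variances $\sigma_i^2$. The design $X\in\mathbb R^{n\times p}$ is deterministic and arbitrary, and $\mu_0$ need not lie in its range. Given a partition $\mathcal B$ of $\{1,\dots,p\}$ into blocks and $\lambda>0$, the group Lasso (Yuan and Lin 2006) is
$$\widehat\beta\in\operatorname*{Argmin}_{\beta\in\mathbb R^p}\ \tfrac12\|y-X\beta\|^2+\lambda\sum_{b\in\mathcal B}\|\beta_b\|.$$
Blocks of size one give the Lasso. All minimizers yield the same prediction $\widehat\mu_\lambda(y)=X\widehat\beta$, whose loss is $\mathrm{SE}(\lambda)=\|\widehat\mu_\lambda(y)-\mu_0\|^2$.

Let $I$ be the set of nonzero blocks of a vector $\beta$. Call $\beta$ *reduced* if the vectors $X_b\beta_b$, $b\in I$, are linearly independent. Vaiter et al. (2012, Theorems 1–3 and their proofs) showed that a reduced solution always exists. They also showed that, for Lebesgue-almost every $y$, the Jacobian of $\widehat\mu_\lambda$ is given at any reduced solution $\beta$ by
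$$J=X_I\big(X_I^{T}X_I+\lambda N_\beta\big)^{-1}X_I^{T},\qquad N_\beta=\operatorname{blockdiag}_{b\in I}\ \frac1{\|\beta_b\|}\Big(\mathrm{Id}-\frac{\beta_b\beta_b^T}{\|\beta_b\|^2}\Big),\tag{1}$$
with $J=0$ if $I=\emptyset$. We call the diagonal entries $J_{ii}$ the *leverages* of the fit.

### 1.2 Degrees of Freedom

The training error underestimates the prediction error by twice $\sum_i\operatorname{cov}(y_i,\widehat\mu_i)$. When all variances equal $\sigma^2$, the degrees of freedom (Efron 1986) and their divergence estimator are
$$df=\frac1{\sigma^2}\sum_i\operatorname{cov}(y_i,\widehat\mu_i),\qquad \widehat{df}=\operatorname{tr}J.$$
For Gaussian errors, Stein's lemma gives $\mathbb E\,\widehat{df}=df$. More generally, it makes
$$\mathrm{SURE}(\lambda)=\|y-\widehat\mu_\lambda(y)\|^2-\sum_i\sigma_i^2+2\sum_i\sigma_i^2J_{ii}$$
an unbiased estimate of the risk (Stein 1981).

For a linear smoother these identities need only two moments, which is why Mallows' $C_p$ can be used without knowing the noise law. For a nonlinear fit they rest on a property that characterizes the Gaussian distribution. Thus (1) is free of assumptions on the design, but its statistical use depends on a strong assumption on the noise. We ask when that assumption can be dropped, and whether $\lambda$ can still be chosen optimally without it.

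### 1.3 Contributions

Theorem 1 bounds the bias of the divergence formula for every design and for errors with a density. The bound depends only on the size of the selected model and on the variability of the leverages. Theorem 2 shows that it is attained up to a constant, and that the formula fails for lattice errors. Theorem 3 controls the deviations of SURE through quantities that can be read off the fit.

Theorem 4 treats arbitrary independent sub-Gaussian errors, including binary ones. Their laws and variances are unknown and may change from one observation to the next. We prove an oracle inequality with leading constant $1+\eta$ for a criterion computed from (1).

### 1.4 Relation to prior works

Under Gaussian noise, the degrees of freedom of the Lasso were obtained by Zou et al. (2007), and for general designs by Tibshirani and Taylor (2012) and Dossal et al. (2013). The group Lasso and partly smooth penalties are treated by Vaiter et al. (2012, 2017). Bellec and Zhang (2021) computed the variance of SURE and proved oracle inequalities for selection among finitely many estimators. Exact analogues of Stein's identity exist for some other laws (e.g. Averkamp and Houdré 2006), but they require the law to be known.

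The closest work on unknown laws is Fathi et al. (2022), who express the bias of SURE through Stein kernels. We start from the same identity. They bound the bias by a Stein discrepancy, which is of order $\sqrt n$ for i.i.d. non-Gaussian errors. We replace $n$ by the size of the selected model times a logarithm. This is what makes the bias negligible compared with $df$ when $df\ll n$.

For linear smoothers with small leverages, Li (1987) proved that cross-validation is asymptotically optimal, and Andrews (1991) extended this to heteroscedastic errors. Theorem 4 is a counterpart of these results for the group Lasso. Its criterion is the approximate leave-one-out formula of Rahnama Rad and Maleki (2020). Their guarantees, like those of Miolane and Montanari (2021) and Bellec (2023) for related risk estimates, rely on a random design with $n$ and $p$ comparable. Chetverikov et al. (2021) give rates for the cross-validated Lasso. Ma et al. (2026) tune the Lasso in an instrumental-variable model, with Gaussian errors or certain smooth transformations of them.

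Several ideas in the proofs are borrowed. Bounding a selection bias by the entropy of the selection is in the spirit of Russo and Zou (2016). Lemma 4 combines the change of variables behind Ramer's formula (Ramer 1974) with the moment-map description of Stein kernels (Fathi 2019). Bounding the model size by the loss through the degrees of freedom appears in Chetverikov et al. (2021). Perturbing the data to estimate degrees of freedom goes back at least to Ye (1998).

### 1.5 Notations

For a set of blocks $I$, we write $\sharp I$ for the number of blocks and $|I|$ for the number of coefficients. The orthogonal projector on the range of $X_I$ is $P_I$. When $I$ refers to a fit, it is the support of a reduced solution with the smallest $|I|$. We set
$$d=\max_{b\in\mathcal B}|b|,\qquad \ell=\log(10np),\qquad \operatorname{lev}(k)=\max_{\sharp I\le k}\ \max_i\,(P_I)_{ii}.$$
Norms are Euclidean, and $\|\cdot\|_F$ is the Frobenius norm. The letter $C$ and the symbol $O(\cdot)$ stand for universal constants unless stated otherwise.

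### 1.6 Paper organization

Section 2 studies the bias of the divergence formula. Section 3 deals with risk estimation and the choice of $\lambda$. All proofs are in Section 4.

## 2 Degrees of Freedom under Non-Gaussian Noise

We first consider errors that have a density.

**Assumption (S).** Each $\varepsilon_i$ is centered, has finite variance, and has a density $f_i$ that is positive almost everywhere on an interval and zero outside it.

**Definition 1** (Stein 1986). Under (S), the *Stein kernel* of $\varepsilon_i$ is
$$\tau_i(x)=\frac1{f_i(x)}\int_x^\infty t f_i(t)\,dt .$$

By Fubini's theorem, every Lipschitz function $g$ satisfies
$$\mathbb E[\varepsilon_i\,g(\varepsilon_i)]=\mathbb E[\tau_i(\varepsilon_i)\,g'(\varepsilon_i)].\tag{2}$$
In particular $\mathbb E\,\tau_i(\varepsilon_i)=\sigma_i^2$. The kernel is constant for Gaussian errors. It is bounded for Gaussian scale mixtures with bounded variances, and for densities bounded below on a bounded interval of support. It equals $b(b+|x|)$ for the Laplace law of scale $b$.

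**Theorem 1.** *Assume (S) and let $\lambda>0$. Let $\Omega_1,\dots,\Omega_n$ be any closed intervals of length at most $\omega$, and set $V=\sum_i\operatorname{Var}(J_{ii})$. Then*
$$\Big|\sum_i\operatorname{cov}(y_i,\widehat\mu_i)-\mathbb E\sum_i\sigma_i^2J_{ii}\Big|\le\omega\sqrt{2\ell\,(1+\mathbb E|I|)\,V}+4\omega\sqrt\ell+\sum_i\mathbb E\operatorname{dist}\big(\tau_i(\varepsilon_i),\Omega_i\big).$$

For Gaussian errors, $\omega=0$ gives exact unbiasedness. If $\tau_i\le K$, one takes $\omega=K$ and the last sum vanishes. For Laplace errors, $\omega=b^2\log n$ makes that sum at most $b^2$.

**Corollary 1.** *Assume (S) with $\sigma_i=\sigma$ and $\tau_i\le K$. Let $\bar h=\mathbb E\sum_iJ_{ii}^2\big/\mathbb E\,\widehat{df}$ be the typical leverage, with $0/0=0$. Then*
$$\big|df-\mathbb E\,\widehat{df}\big|\le\frac K{\sigma^2}\Big(\sqrt{2d\,\bar h\,\ell}\ \big(1+\mathbb E\,\widehat{df}\big)+4\sqrt\ell\Big).$$

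For bounded $d$ and $K/\sigma^2$, the relative bias therefore vanishes as soon as $\bar h\log(np)\to0$ and $\mathbb E\,\widehat{df}\gg\sqrt\ell$. The next result shows that the rate cannot be improved and that some regularity of the law is necessary.

**Theorem 2.**

1. *Let the errors be i.i.d. and bounded. Assume (S), with unit variance, a bounded kernel and a nonzero third moment. There are $c_0>0$ and $p_0$, depending only on their law, with the following property. For all integers $p\ge p_0$ and $m$ with $\log p\le m\le p^{1/4}$, there is a Lasso problem with $n=mp$ such that $\bar h=1/m$, $\mathbb E\,\widehat{df}\ge\sqrt p$, and*
$$df-\mathbb E\,\widehat{df}\ \ge\ c_0\sqrt{\bar h\log p}\ \ \mathbb E\,\widehat{df}.$$

2. *Let the errors be independent uniform signs. For all $k\ge2$, $N\ge1$ and odd $m$, there is a Lasso problem with $n=Nkm$ and $p\le N(m+1)^k$ whose leverages are all at most $1/m$, and such that*
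$$\widehat{df}=N\ \text{ almost surely},\qquad df\ge N\big(k-\sqrt{k/m}\big).$$

In the first statement, $m\asymp\log p$ gives a relative bias of constant order. So the condition $\bar h\log(np)\to0$ is sharp. In the second, taking $N=m\to\infty$ with $k$ fixed gives $\bar h\ell\to0$, and yet $\widehat{df}$ underestimates $df$ by a factor of at least $k-o(1)$.

## 3 Risk Estimation and Choice of the Regularization Parameter

We now pass from expectations to the observed sample. The dispersion of the leverages is
$$\Delta=\Big(\sum_i\big(J_{ii}-\widehat{df}/n\big)^2\Big)^{1/2}.$$

**Theorem 3.** *Assume (S) with $\tau_i\le K$. Let $\lambda>0$, $\delta\in(0,1]$ and $x>0$. With probability at least $1-7e^{-x}$,*
$$\Big|\mathrm{SURE}(\lambda)-\mathrm{SE}(\lambda)-\Big(\|\varepsilon\|^2-\sum_i\sigma_i^2\Big)\Big|\le\delta\big(\mathrm{SE}(\lambda)+2K\widehat{df}\big)+2K\Delta\sqrt{x+2|I|\ell}+\frac{7K(x+\ell)}\delta .$$

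The term subtracted in parentheses on the left does not depend on $\lambda$, so it plays no role in model selection. Both $\Delta$ and $|I|$ are observed. Since $\Delta^2\le\widehat{df}\max_iJ_{ii}$, the middle term is small when the leverages are small. It is also small when they are large but balanced.

It remains to dispense with the variances and with (S).

**Assumption (G).** For some $\nu>0$ and $\kappa\ge1$, the errors satisfy $\mathbb E\,e^{t\varepsilon_i}\le e^{\nu^2t^2/2}$ for all real $t$, and $\sigma_i^2\ge\nu^2/\kappa$.

**Definition 2.** Fix a finite set $\Lambda\subset(0,\infty)$ and $q,h_0\in(0,1/2]$. Independently of $\varepsilon$, draw $\xi_1,\dots,\xi_n$ i.i.d. from
$$(1-q)\,\mathcal N(0,q\nu^2)+q\,\mathcal N(0,16\nu^2),$$
and set $\widetilde y=y+\xi$. With $J$ evaluated at $(\widetilde y,\lambda)$, let
$$\Lambda_0=\big\{\lambda\in\Lambda:\ \max_iJ_{ii}\le h_0\big\},\qquad \mathrm{ALO}(\lambda)=\sum_i\Big(\frac{\widetilde y_i-\widehat\mu_\lambda(\widetilde y)_i}{1-J_{ii}}\Big)^2,$$
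and let $\widehat\lambda$ minimize $\mathrm{ALO}$ over $\Lambda_0$.

The perturbation has variance at most $17q\nu^2$ and is used only to select $\widehat\lambda$. The final estimator is the ordinary group Lasso $\widehat\mu_{\widehat\lambda}(y)$, and $\mathrm{SE}$ always refers to the original data.

**Theorem 4.** *There is a universal constant $c>0$ such that the following holds under (G). Let $\eta\in(0,1]$ and $x>0$, and set*
$$L=\ell+\log\sharp\Lambda+x,\qquad q=\frac{c\,\eta^2}{\kappa^2dL},\qquad h_0=\frac{q^4}{dL},\qquad R=\frac{C\nu^2\kappa^6d^3L^4}{\eta^7}.$$
*With probability at least $1-Ce^{-x}$:*

1. *For all $\lambda\in\Lambda_0$,*
$$\big|\mathrm{ALO}(\lambda)-\|\varepsilon+\xi\|^2-\mathrm{SE}(\lambda)\big|\le\tfrac\eta3\,\mathrm{SE}(\lambda)+R .$$
2. *If $\Lambda_0$ is nonempty,*
$$\mathrm{SE}(\widehat\lambda)\le(1+\eta)\min_{\lambda\in\Lambda_0}\mathrm{SE}(\lambda)+3R .$$
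3. *$\Lambda_0$ contains every $\lambda\in\Lambda$ such that $\operatorname{lev}(k_\lambda)\le h_0$, where*
$$k_\lambda=C\Big(\frac{dL\,\|\widehat\mu_\lambda(\widetilde y)-\mu_0\|^2}{\nu^2q^2}+\frac L{q^4}\Big).$$

*If the errors also satisfy (S) with $\tau_i\le\nu^2/q$, statements 1 and 2 hold with $\xi=0$ as well. If moreover $\tau_i\ge q\nu^2$, so does statement 3.*

The set $\Lambda_0$ is observed. Whenever $\operatorname{lev}(k)\le h_0$, it contains every $\lambda$ whose fit at $\widetilde y$ has at most $k$ active blocks. Since $\sharp\Lambda$ enters only through its logarithm, the grid can be very fine.

**Corollary 2.** *Let $n\to\infty$ under (G), with $d$ and $\kappa$ bounded, and with $p$ and $\sharp\Lambda$ at most polynomial in $n$. Take $x=\log n$ and $\eta=(\log n)^{-1/10}$. Suppose that $\mathrm{SE}^\star=\min_{\lambda\in\Lambda}\mathrm{SE}(\lambda)$ exceeds $\nu^2(\log n)^5$ with probability tending to one. Then $\mathrm{SE}(\widehat\lambda)/\mathrm{SE}^\star\to1$ in probability in each of the following cases.*

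- *(a) The projector on the range of $X$ has diagonal entries at most $(\log n)^{-6}$.*
- *(b) Assumption (S) holds, the $\tau_i/\nu^2$ lie between two positive constants, and $\xi=0$. Moreover, $\operatorname{lev}(k_n)\le(\log n)^{-6}$ for a sequence $k_n$ that exceeds $(\log n)^4\,\mathrm{SE}^\star/\nu^2$ with probability tending to one.*

Case (a) puts no condition on the errors beyond (G). Case (b) allows $p\gg n$.

No selection rule can satisfy such an oracle inequality without some restriction like the one on leverages. Take $X=\mathrm{Id}_n$, a vector $\rho$ of independent uniform signs, and a standard Gaussian vector $g$. The models
$$(\mu_0,\varepsilon)=(0,\ 3\rho+g)\qquad\text{and}\qquad(\mu_0,\varepsilon)=(3\rho,\ g)$$
both satisfy (G) with $\nu^2=\kappa=10$, and give the same law for $y$. Let $\Lambda=\{1/n,n\}$. In the first model the best loss is zero with high probability, so the selected fit must have squared norm $o(n)$. In the second model that fit has loss $(9+o(1))n$, whereas the best loss is $(1+o(1))n$.

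We have not optimized the exponents in Theorem 4, and its bounds deteriorate polynomially with the block size. For discrete errors and $p>n$, the comparison is with $\Lambda_0$. We do not prove that the best element of $\Lambda$ belongs to $\Lambda_0$, except through statement 3.

## 4 Proofs

The leverages depend on the noise, but they range over a set of small entropy. They therefore cannot correlate much with the independent variables $\tau_i(\varepsilon_i)$. Lemmas 2 and 3 make this precise, and Lemma 4 gives an exponential version of (2).

### 4.1 Preparatory lemmata

**Lemma 1.** *For all $y,y'$,*
$$\|\widehat\mu_\lambda(y)-\widehat\mu_\lambda(y')\|^2\le\langle y-y',\widehat\mu_\lambda(y)-\widehat\mu_\lambda(y')\rangle .$$
*For every reduced $\beta$, the matrix $M=X_I^TX_I+\lambda N_\beta$ is positive definite, and the matrix (1) satisfies*
$$0\preceq J\preceq P_I,\qquad \|J\|_F^2\le\operatorname{tr}J,\qquad \sharp I\le\operatorname{tr}J,\qquad |I|\le d\operatorname{tr}J .$$

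*Proof.* The vector $X^T(y-\widehat\mu_\lambda(y))/\lambda$ is a subgradient of the penalty at $\widehat\beta$. Monotonicity of the subdifferential gives the first claim.

The matrix $N_\beta$ is positive semidefinite, with kernel $\{(c_b\beta_b)_{b\in I}:c_b\in\mathbb R\}$. Since $\beta$ is reduced, $X_I$ is injective on this kernel, so $M\succ0$. From $X_I^TX_I\preceq M$ we get $J^2\preceq J$. Hence $0\preceq J\preceq P_I$ and $\|J\|_F^2\le\operatorname{tr}J$.

If $N_\beta v=0$, then $Mv=X_I^TX_Iv$, so $JX_Iv=X_Iv$. Thus $J$ has the eigenvalue $1$ with multiplicity at least $\sharp I$. ∎

We write $h=(J_{11},\dots,J_{nn})\in[0,1]^n$ for the vector of leverages.

**Lemma 2.** *There are sets $\mathcal C_0,\dots,\mathcal C_n\subset\mathbb R^n$, depending only on $X$ and $\mathcal B$, with $\sharp\mathcal C_k\le e^{2k\ell}$ and the following property. For every $\lambda>0$ and every reduced $\beta$, the vector $(\lfloor nh_i\rfloor/n)_i$ belongs to $\mathcal C_k$ with $k=\min(|I|,n)$.*

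*Proof.* Take $\mathcal C_0=\{0\}$ and $\mathcal C_n=\{0,1/n,\dots,1\}^n$. Now fix a support $I$ with $1\le|I|=k<n$. Put $\theta_b=\lambda^{1/2}\beta_b/\|\beta_b\|^{3/2}$, so that
$$M=X_I^TX_I+\operatorname{blockdiag}_{b\in I}\big(\|\theta_b\|^2\,\mathrm{Id}-\theta_b\theta_b^T\big).$$
The entries of $M$ are quadratic in $\theta\in\mathbb R^k$. Let $x_i^T$ be the $i$-th row of $X_I$. Since $\det M>0$, the integers $\lfloor nh_i\rfloor$ are determined by the signs of the $n^2$ polynomials
$$n\,x_i^T\operatorname{adj}(M)\,x_i-j\det M,\qquad 1\le i,j\le n,$$
which have degree at most $2k$.

By Warren's theorem, $m\ge k$ real polynomials of degree at most $D$ in $k$ variables realize at most $(8eDm/k)^k$ sign vectors in $\{-,0,+\}^m$ (Warren 1968; Goldberg and Jerrum 1995, Corollary 2.1). This gives at most $(16en^2)^k$ rounded vectors for each $I$. There are at most $p^k$ supports with $|I|=k$, and $16en^2p\le e^{2\ell}$. ∎

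**Lemma 3.** *Let $w_1,\dots,w_n$ be independent and centered, each with values in an interval of length $B$. Fix an orthogonal projector $\Pi$ and a vector $a\in\mathbb R^n$. There is a random variable $Z\ge0$ with $\mathbb P(Z>x)\le3e^{-x}$ such that, simultaneously for all $\lambda>0$ and all reduced $\beta$,*
$$|\langle w,\Pi h-a\rangle|\le B\,\|\Pi h-a\|\sqrt{Z+2|I|\ell}+2B\sqrt{Z+2\ell}.$$

*Proof.* We may assume $B>0$. With the convention $0/0=0$, let
$$Z=\max_{0\le k\le n}\ \max_{z\in\mathcal C_k}\Big(\frac{\langle w,\Pi z-a\rangle^2}{B^2\|\Pi z-a\|^2}-2k\ell\Big)_+ .$$
Hoeffding's inequality and a union bound give
$$\mathbb P(Z>x)\le\sum_{k\ge0}2e^{2k\ell}e^{-2x-4k\ell}\le3e^{-x}.$$
Let $z\in\mathcal C_k$ be the rounding of $h$. Then $\|h-z\|\le n^{-1/2}$, while $\|w\|\le B\sqrt n$. Therefore
$$|\langle w,\Pi h-a\rangle|\le B\big(\|\Pi h-a\|+n^{-1/2}\big)\sqrt{Z+2k\ell}+B .$$
The claim follows from $k\le\min(|I|,n)$. ∎

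**Lemma 4.** *Let $e$ have independent coordinates satisfying (S), with kernels $\tau_i\le K$. Fix $\mu,\mu'\in\mathbb R^n$ and $\lambda>0$. Let $u=\widehat\mu_\lambda(\mu+e)-\mu'$, and let $J$ be the Jacobian at $\mu+e$. For $\delta\in(0,1]$ and $x>0$, with probability at least $1-2e^{-x}$,*
$$\Big|\langle e,u\rangle-\sum_i\tau_i(e_i)J_{ii}\Big|\le\frac\delta4\|u\|^2+\frac{\delta K}2\|J\|_F^2+\frac{2Kx}\delta .$$

*Proof.* We first reparameterize one coordinate, with density $f$ on $(a,b)$ and kernel $\tau$. The function $T(s)=\int_s^btf(t)\,dt$ is continuous and positive on $(a,b)$, and tends to zero at both ends. Set $\Xi(s)=\int_0^sf/T$. Almost everywhere,
$$\Xi'=1/\tau\ge1/K,\qquad (\log T)'(s)=-s\,\Xi'(s).$$
The first relation shows that $|\Xi|\to\infty$ at an infinite endpoint, and the second shows the same at a finite endpoint. So $\Xi$ is a locally absolutely continuous bijection onto $\mathbb R$. Its inverse $\chi$ is $K$-Lipschitz, with $\chi'=\tau\circ\chi$ almost everywhere. The variable $\Xi(e_i)$ has density $T\circ\chi=e^{-\psi}$, and the second relation gives $\psi'=\chi$.

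Doing this in every coordinate, we write $e=\nabla\Psi(\zeta)$. Here $\zeta$ has density $e^{-\Psi}$ on $\mathbb R^n$, and $\nabla\Psi$ is $K$-Lipschitz. Almost everywhere, $\nabla^2\Psi=\Gamma:=\operatorname{diag}(\tau_i(e_i))$.

By Lemma 1, $u$ is a $K$-Lipschitz function of $\zeta$. Since $e$ has a density, the chain rule applies almost everywhere and gives the Jacobian $J\Gamma$. For $|t|\le1/(2K)$, the map $\zeta\mapsto\zeta+tu$ is thus a bi-Lipschitz bijection of $\mathbb R^n$. Changing variables,
$$1=\int e^{-\Psi(\zeta+tu)}\,\big|\det(\mathrm{Id}+tJ\Gamma)\big|\,d\zeta .$$
Since $\nabla\Psi$ is $K$-Lipschitz,
$$\Psi(\zeta+tu)\le\Psi(\zeta)+t\langle e,u\rangle+\tfrac12Kt^2\|u\|^2 .$$
The eigenvalues of $t\,\Gamma^{1/2}J\Gamma^{1/2}$ lie in $[-\frac12,\frac12]$, where $\log(1+s)\ge s-s^2$. Hence
$$\log\det(\mathrm{Id}+tJ\Gamma)\ge t\operatorname{tr}(J\Gamma)-t^2K^2\|J\|_F^2 .$$
Combining the last three displays,
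$$\mathbb E\exp\Big(t\big(\operatorname{tr}(J\Gamma)-\langle e,u\rangle\big)-t^2\big(\tfrac K2\|u\|^2+K^2\|J\|_F^2\big)\Big)\le1 .$$
Apply Markov's inequality with $t=\pm\delta/(2K)$. ∎

### 4.2 Proof of Theorem 1 and Corollary 1

The map $\widehat\mu_\lambda$ is Lipschitz and $y$ has a density. Applying (2) in each coordinate gives
$$\sum_i\operatorname{cov}(y_i,\widehat\mu_i)-\mathbb E\sum_i\sigma_i^2h_i=\sum_i\operatorname{cov}\big(\tau_i(\varepsilon_i),h_i\big).\tag{3}$$
Let $t_i$ be the point of $\Omega_i$ nearest to $\tau_i(\varepsilon_i)$. Since $|h_i-\mathbb Eh_i|\le1$, replacing $\tau_i(\varepsilon_i)$ by $t_i$ changes (3) by at most $\sum_i\mathbb E\operatorname{dist}(\tau_i(\varepsilon_i),\Omega_i)$.

What remains is $\mathbb E\langle w,h-\mathbb Eh\rangle$, with $w_i=t_i-\mathbb Et_i$. Apply Lemma 3 with $B=\omega$, $\Pi=\mathrm{Id}$ and $a=\mathbb Eh$. As $\mathbb EZ\le3\le2\ell$, the Cauchy–Schwarz inequality yields
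$$|\mathbb E\langle w,h-\mathbb Eh\rangle|\le\omega\sqrt V\sqrt{2\ell+2\ell\,\mathbb E|I|}+4\omega\sqrt\ell .$$
This proves the theorem. For the corollary, take $\Omega_i=[0,K]$ and use $V\le\bar h\,\mathbb E\,\widehat{df}$ and $|I|\le d\,\widehat{df}$. ∎

### 4.3 Proof of Theorem 2

**Statement 1.** In this part, constants depend on the law of the errors. Suppose $|\varepsilon_i|\le B$ and $\tau\le K$. Changing the sign of $y$ if necessary, assume $\mathbb E\varepsilon_1^3>0$. Let $G(s)=\mathbb Ee^{s\varepsilon_1}$. By (2),
$$\varrho(s):=\frac{\mathbb E[(\tau(\varepsilon_1)-1)e^{s\varepsilon_1}]}{G(s)}=\frac{G'(s)}{sG(s)}-1=\frac s2\,\mathbb E\varepsilon_1^3+O(s^2).$$
Hence $\varrho(s)\ge c_1s$ on some interval $(0,s_0]$, with $c_1>0$. Fix
$$s=\min\{s_0,1/(4B)\}\,\sqrt{(\log p)/m}.$$

Let $S=\sum_{i\le m}\varepsilon_i$ and $\bar w=m^{-1}\sum_{i\le m}(\tau(\varepsilon_i)-1)$. Define $F(t)=\mathbb P(S>t)$ and $b(t)=\mathbb E[\bar w\,\mathbf 1_{S>t}]$. Then $|b|\le KF$, and by Fubini's theorem
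$$\int_{\mathbb R}e^{st}F(t)\,dt=\frac{G(s)^m}s,\qquad\int_{\mathbb R}e^{st}b(t)\,dt=\varrho(s)\frac{G(s)^m}s .\tag{4}$$
Hoeffding's inequality gives $F(t)\le e^{-t^2/(2mB^2)}$ for $t\ge0$. Therefore
$$\int_{\{F<p^{-1/2}\}}e^{st}|b(t)|\,dt\le Kp^{-1/4}\int_{\mathbb R}e^{st}\sqrt{F(t)}\,dt\le Kp^{-1/4}\Big(\frac1s+2B\sqrt{\pi m}\,e^{mB^2s^2}\Big)=O(p^{-1/16}).$$
Suppose that $b(t)<\varrho(s)F(t)/2$ whenever $F(t)\ge p^{-1/2}$. Then (4) gives $\varrho(s)G(s)^m/(2s)=O(p^{-1/16})$. This is impossible for large $p$, because the left side is at least $c_1/2$. So some $t$ satisfies
$$F(t)\ge p^{-1/2},\qquad b(t)\ge c_1sF(t)/2 .$$

Split the observations into $p$ sets of size $m$, and let $X_1,\dots,X_p$ be their normalized indicator vectors. Take $\theta>B\sqrt m+|t|/\sqrt m$, and set $\mu_0=\theta\sum_jX_j$ and $\lambda=\theta+t/\sqrt m$. The Lasso is soft thresholding of the positive numbers $X_j^Ty$. Column $j$ is active exactly when the errors in the $j$-th set sum to more than $t$. The leverages on that set are then $1/m$, and otherwise they are zero. So $\bar h=1/m$ and $\mathbb E\,\widehat{df}=pF(t)$. By (3), $df-\mathbb E\,\widehat{df}=p\,b(t)$, which proves the claim.

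**Statement 2.** Take $\mu_0=0$ and $\lambda=m^{-1/2}$. Consider first $N=1$. Let $E$ be the span of the indicator vectors of $k$ disjoint sets of size $m$, and let $z$ be the projection of $y$ on $E$. The vector $z$ takes at most $(m+1)^k$ values. Since $m$ is odd, $\|z\|\ge\sqrt{k/m}>\lambda$. As columns of $X$, take one unit vector on each line spanned by a possible value of $z$.

The fit $(1-\lambda/\|z\|)z$ uses only the column parallel to $z$. It satisfies the optimality conditions, with strict inequality for all other columns. The solution is therefore unique, its support is locally constant, and $\widehat{df}=1$. The leverages are bounded by the diagonal entries of the projector on $E$, which equal $1/m$. On the other hand,
$$df=\mathbb E\big(\|z\|^2-\lambda\|z\|\big)\ge k-\sqrt{k/m}.$$
For general $N$, take the direct sum of $N$ copies. ∎

### 4.4 Proof of Theorem 3

Let $u=\widehat\mu_\lambda(y)-\mu_0$ and $w_i=\tau_i(\varepsilon_i)-\sigma_i^2$. The quantity to be bounded is
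$$2\Big|\sum_i\sigma_i^2h_i-\langle\varepsilon,u\rangle\Big|\le2\Big|\sum_i\tau_i(\varepsilon_i)h_i-\langle\varepsilon,u\rangle\Big|+2|\langle w,\Pi h\rangle|+\frac{2\widehat{df}}n\Big|\sum_iw_i\Big|,$$
where $\Pi$ projects on the vectors with zero sum.

Lemma 4 bounds the first term. Since $\|\Pi h\|=\Delta$, Lemma 3 bounds the second by $2K\Delta\sqrt{x+2|I|\ell}+4K\sqrt{x+2\ell}$. For the third, Hoeffding's inequality gives $|\sum_iw_i|\le K\sqrt{nx/2}$. As $\widehat{df}\le\sqrt n\,\|J\|_F$, this term is at most $\delta K\|J\|_F^2+Kx/(2\delta)$.

The three failure probabilities add up to at most $7e^{-x}$. We conclude using $\|J\|_F^2\le\widehat{df}$ and $4\sqrt{x+2\ell}\le2(x+2\ell)$. ∎

### 4.5 Proof of Theorem 4

By homogeneity we take $\nu=1$. The perturbation gives every sub-Gaussian law a bounded Stein kernel.

**Lemma 5.** *Under (G), $\varepsilon_i+\xi_i$ satisfies (S), with a kernel between $q$ and $43/q$. The kernel of $\xi_i$ is at most $16$.*

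*Proof.* We drop the index $i$. Let $\varphi$ and $\bar\Phi$ be the standard Gaussian density and tail function. For $v\in\{q,16\}$, let $f_v$ be the density of $\varepsilon$ plus an independent $\mathcal N(0,v)$ variable. Then
$$\int_s^\infty tf_v(t)\,dt=vf_v(s)+r_v(s),\qquad r_v(s)=\mathbb E\Big[\varepsilon\,\bar\Phi\Big(\frac{s-\varepsilon}{\sqrt v}\Big)\Big].$$
We have $r_v\ge0$, since it is the covariance of two increasing functions of $\varepsilon$. The density of $\varepsilon+\xi$ is $f=(1-q)f_q+qf_{16}$. Hence its kernel satisfies
$$q\le\tau\le16+\max_vr_v/f .$$
Taking $\varepsilon=0$ gives the claim on $\xi$.

It remains to show that $r_v\le27f_{16}$, since $f\ge qf_{16}$. Replacing $\varepsilon$ by $-\varepsilon$ if necessary, assume $s\ge0$. On the event $0<\varepsilon\le s/2$ we have $\varepsilon\le s-\varepsilon$. Using $t\bar\Phi(t)\le\varphi(t)$, this event contributes at most
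$$4\,\mathbb E\,\varphi\big((s-\varepsilon)/4\big)=16f_{16}(s).$$
By the Cauchy–Schwarz inequality, the event $\varepsilon>s/2$ contributes at most $\mathbb P(\varepsilon>s/2)^{1/2}\le e^{-s^2/16}$. This is at most $11f_{16}(s)$, because Jensen's inequality gives
$$f_{16}(s)\ge\frac{e^{-(s^2+1)/32}}{4\sqrt{2\pi}}\ge\frac{e^{-s^2/32}}{11}.\qquad∎$$

Let $e=\varepsilon+\xi$. Its coordinates are independent and sub-Gaussian with variance proxy $17$. Their variances $s_i^2$ lie in $[1/\kappa,17]$. In the rest of this proof, $\tau_i$ is the kernel of $e_i$, and $h$ and $I$ refer to the fit at $\widetilde y$. For $\lambda\in\Lambda$, write
$$u=\widehat\mu_\lambda(\widetilde y)-\mu_0,\qquad S=\|u\|^2,\qquad D=\sum_ih_i,\qquad Q=\sum_is_i^2h_i,\qquad\mathcal E=q(S+D)+L/q^3 .$$
We take $c\le1/2$, so that $qL\le1$ and $q\kappa\le c$. Until the last choice of $c$, no constant $C$ depends on $c$. Each event used below has probability at least $1-Ce^{-x}$.

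**Step 1: deviation bounds.** Apply Lemma 4 with $K=43/q$ and $\delta=q^2/43$, and take a union bound over $\Lambda$. For all $\lambda\in\Lambda$,
$$\Big|\langle e,u\rangle-\sum_i\tau_i(e_i)h_i\Big|\le\frac q2(S+D)+\frac{CL}{q^3}.\tag{5}$$

The projection of $e$ on a fixed subspace of dimension $j$ has squared norm at most $C(j+t)$, with probability at least $1-e^{-t}$. This follows from a $1/2$-net of the unit sphere with $5^j$ points. The vector $u$ lies in the span of $\mu_0$ and the columns of $X_I$. There are at most $p^k$ supports with $|I|=k$, and we use $t=x+k\ell$ for each. Since $|I|\le dD$, for all $\lambda\in\Lambda$,
$$|\langle e,u\rangle|\le C\sqrt{dL\,S\,(D+1)}.\tag{6}$$

For $\lambda\in\Lambda_0$ we have $\|h\|^2\le h_0D$, and $h_0dL=q^4$. Apply Lemma 3 with $\Pi=\mathrm{Id}$, $a=0$ and any $B\le68/q$. On the event $Z\le x$,
$$|\langle w,h\rangle|\le2Bq^2(D+1)+4B\sqrt L=O(\mathcal E).$$
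We use this for the centered versions of three families: $\tau_i(e_i)$, $\min(e_i^2,68L)$, and $\tau^\xi(\xi_i)$, where $\tau^\xi$ is the kernel of $\xi_i$.

Since $\mathbb P(e_i^2>t)\le2e^{-t/34}$, the truncation in the second family is inactive with probability at least $1-e^{-x}$. It changes each mean by at most $1/n$. Together with (5), we obtain for all $\lambda\in\Lambda_0$
$$\langle e,u\rangle=Q+O(\mathcal E),\qquad W:=\sum_ie_i^2h_i=Q+O(\mathcal E),\qquad\sum_i\tau^\xi(\xi_i)h_i\le17qD+O(\mathcal E).\tag{7}$$

**Step 2: the criterion.** Let $\lambda\in\Lambda_0$, and let $r=e-u$ be the residual. By the Cauchy–Schwarz inequality,
$$\Big|\sum_ih_ir_i^2-W\Big|\le2\sqrt{h_0SW}+h_0S\le2\sqrt{h_0}\,(S+W).$$
This is $O(\mathcal E)$, because $\sqrt{h_0}\le q$ and $W\le17D+O(\mathcal E)$. Moreover, $0\le(1-t)^{-2}-1-2t\le8t^2$ on $[0,1/2]$. Hence
$$\mathrm{ALO}(\lambda)=\|e-u\|^2+2Q+O(\mathcal E)=\|e\|^2+S+O(\mathcal E).\tag{8}$$

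**Step 3: removing the perturbation.** Let $v=\widehat\mu_\lambda(\widetilde y)-\widehat\mu_\lambda(y)$. Conditionally on $\varepsilon$, apply Lemma 4 to the noise $\xi$, with $\mu=y$, $\mu'=\widehat\mu_\lambda(y)$, $K=16$ and $\delta=q$. With Lemma 1 and a union bound over $\Lambda$,
$$\|v\|^2\le\langle\xi,v\rangle\le\sum_i\tau^\xi(\xi_i)h_i+\frac q4\|v\|^2+8qD+\frac{32L}q .$$
By (7), for all $\lambda\in\Lambda_0$,
$$\|v\|^2=O(\mathcal E).\tag{9}$$

**Step 4: the loss controls the degrees of freedom.** For $\lambda\in\Lambda_0$, (6) and (7) give
$$\frac D\kappa\le Q\le C\sqrt{dLS(D+1)}+Cq(S+D)+\frac{CL}{q^3}.$$
The square-root term is at most $(D+1)/(4\kappa)+C\kappa dLS$. If $c$ is small enough, the coefficient $Cq$ is at most $1/(4\kappa)$. Therefore
$$D\le C\big(\kappa^2dL\,S+\kappa L/q^3\big),\qquad\text{and so}\qquad\mathcal E\le C\big(c\,\eta^2S+L/q^3\big).\tag{10}$$

**Step 5: statements 1 and 2.** Put $\theta=\eta/24$ and $R_0=CL/q^3$. By (8)–(10), we can fix the universal constant $c$ so that, on $\Lambda_0$,
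$$\big|\mathrm{ALO}(\lambda)-\|e\|^2-S\big|+\|v\|^2\le\theta^2S+R_0 .$$
Since $\mathrm{SE}(\lambda)=\|u-v\|^2$,
$$|S-\mathrm{SE}(\lambda)|\le\theta S+(2/\theta)\|v\|^2\le3\theta S+2R_0/\theta .$$
In particular $S\le2\,\mathrm{SE}(\lambda)+4R_0/\theta$. It follows that
$$\big|\mathrm{ALO}(\lambda)-\|e\|^2-\mathrm{SE}(\lambda)\big|\le4\theta S+3R_0/\theta\le8\theta\,\mathrm{SE}(\lambda)+6R_0/\theta .$$
This is statement 1. Applying it at $\widehat\lambda$ and at any $\lambda\in\Lambda_0$ gives
$$(1-\eta/3)\,\mathrm{SE}(\widehat\lambda)\le(1+\eta/3)\,\mathrm{SE}(\lambda)+2R,$$
which implies statement 2.

**Step 6: statement 3.** The bounds (5) and (6) hold on all of $\Lambda$. Since $\tau_i\ge q$, they give
$$qD\le C\sqrt{dLS(D+1)}+\frac q2(S+D)+\frac{CL}{q^3}.$$
Hence $\sharp I\le D\le C(dLS/q^2+L/q^4)=k_\lambda$. As $J\preceq P_I$, all leverages are at most $\operatorname{lev}(k_\lambda)$.

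Finally, suppose that $\varepsilon$ itself satisfies (S) with $\tau_i\le1/q$. The same proof then applies with $e=\varepsilon$ and $v=0$. The lower bound on the kernel was used only in Step 6. ∎

### 4.6 Proof of Corollary 2

Here $L\asymp\log n$, so
$$q\asymp L^{-6/5},\qquad h_0\asymp L^{-29/5},\qquad R=O(\nu^2L^{47/10}),$$
with constants depending on the bounds in the statement. Thus $h_0\ge(\log n)^{-6}$ for large $n$, and $R/\mathrm{SE}^\star\to0$ in probability.

In case (a), Lemma 1 gives $\Lambda_0=\Lambda$. In case (b), $q\nu^2\le\tau_i\le\nu^2/q$ for large $n$. With probability tending to one, a minimizer $\lambda^\star$ of the loss satisfies
$$k_{\lambda^\star}=O\big(L^{17/5}\,\mathrm{SE}^\star/\nu^2\big)\le k_n ,$$
so $\lambda^\star\in\Lambda_0$ by statement 3. In both cases, statement 2 concludes the proof. ∎
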